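\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HH}{\mathcal H}

\title{A K\H{o}nig-type theorem for $r$-partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\H{o}nig's Theorem says that a bipartite graph with cover number $\tau$ has $\tau$ disjoint edges. Ryser's Conjecture, which was meant to extend this to $r$-partite hypergraphs, has recently been disproved.

We prove an extension that holds in every uniformity. An $r$-partite $r$-uniform hypergraph with cover number $\tau$ has $\tau$ edges, repetitions allowed, which use no vertex more than $\lceil r/2\rceil+1$ times. For all large odd $r$ we reduce this number to $(r+1)/2$, which is best possible.

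More generally, if each vertex may be used $b$ times, then one can always find $(2b-1)\tau/(r+1)$ edges. No constant larger than $2b/r$ can replace $(2b-1)/(r+1)$ here. This is an integral counterpart of Lov\'asz's bound on fractional covers.
\end{abstract}

\section{Introduction}

In this paper an \emph{$r$-partite hypergraph} is a finite hypergraph whose vertices are divided into $r\ge2$ \emph{sides} $V_1,\dots,V_r$, with every edge having exactly one vertex in each side. Its \emph{cover number} $\tau$ is the least number of vertices needed to meet all the edges. Its \emph{matching number} $\nu$ is the largest number of pairwise disjoint edges. The vertices of a maximal matching form a cover, so $\tau\le r\nu$. For $r=2$, K\H{o}nig's Theorem improves this to $\tau=\nu$.

Ryser's Conjecture (see \cite{DKMS}) proposed the generalisation $\tau\le(r-1)\nu$. Aharoni \cite{A} proved it for $r=3$. It is also known for $\nu=1$ and $r\le5$ by work of Gy\'arf\'as and Tuza (see \cite{DKMS}), and for $\nu=2$ and $r=4$ \cite{W}. Abu-Khazneh, Bar\'at, Pokrovskiy and Szab\'o \cite{ABPS} built large families of hypergraphs with $\tau=(r-1)\nu$, and Haxell and Scott \cite{HS} found examples with $\nu=1$ and $\tau\ge r-4$ for all large $r$. Recently OpenAI \cite{O1,O2} announced examples with $\nu=1$ and $\tau=r$ for infinitely many $r$. For these uniformities, being $r$-partite gives no improvement at all on the trivial bound.

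The fractional problem behaves differently. Write $\tau^*$ for the least total weight of a non-negative weighting of the vertices that gives each edge weight at least $1$. By duality, $\tau^*$ is also the largest size of a fractional matching. Lov\'asz \cite{L} proved that every $r$-partite hypergraph satisfies
\begin{equation}\label{Lovasz}
\tau\le \frac r2\,\tau^*,
\end{equation}
and Aharoni, Holzman and Krivelevich \cite{AHK} showed that the constant is optimal. So fractionally, being $r$-partite saves a factor of two. It is natural to ask how much of this saving can be certified by whole edges.

A \emph{$b$-matching} is a multiset of edges in which every vertex has degree at most $b$, and $\nu_b$ is the largest size of one. Thus $\nu_1=\nu$, and $\nu_b/b\to\tau^*$ as $b\to\infty$. Let $b_0(r)$ be the least $b$ such that
\[
\tau(\HH)\le\nu_b(\HH)\qquad\text{for every $r$-partite hypergraph }\HH .
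\]
K\H{o}nig's Theorem is the statement $b_0(2)=1$, and Aharoni's theorem gives $b_0(3)\le2$. Repeating a maximum matching shows that $b_0(r)\le r$, and Ryser's Conjecture would have given $r-1$. Randomised rounding \cite{RT} applied to \eqref{Lovasz} gives $b_0(r)\le r/2+O(\sqrt{r\log r})$. That method loses a power of $r$ when $b$ is bounded.

\subsection{Results}

Our main result determines $b_0(r)$ to within one for every $r$, and exactly for large odd $r$.

\begin{theorem}\label{Main}
For every $r\ge2$ we have $\lceil r/2\rceil\le b_0(r)\le\lceil r/2\rceil+1$. If $r$ is odd and sufficiently large, then $b_0(r)=(r+1)/2$.
\end{theorem}

The general upper bound is a special case of an inequality valid for all $r$ and $b$.

\begin{theorem}\label{AllB}
Every $r$-partite hypergraph $\HH$ satisfies, for every $b\ge1$,
\[
\nu_b(\HH)\ \ge\ \left(\frac1r+\frac{2(b-1)}{r+1}\right)\tau(\HH)\ \ge\ \frac{2b-1}{r+1}\,\tau(\HH).
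\]
\end{theorem}

For $b=\lceil r/2\rceil+1$ the first coefficient is at least $\frac1r+\frac r{r+1}>1$, so $b_0(r)\le\lceil r/2\rceil+1$.

For $b=1$ the first inequality is the trivial bound, which the examples of \cite{O1,O2} attain. Theorem~\ref{AllB} says that each further unit of capacity is worth almost twice as much as the first. In particular the failure of Ryser's Conjecture is confined to $b=1$. The half-integral matching number $\nu_2/2$ already satisfies
\[
\tau\le\frac{2(r+1)}3\cdot\frac{\nu_2}2 ,
\]
and this constant is at most $r-1$ for $r\ge5$. (The case $r=4$ is noted at the end of Section~\ref{sec:layers}.)

The following threshold hypergraph, of the kind used in \cite{AHK}, shows that Theorem~\ref{AllB} is close to optimal for all $r$ and $b$.

\begin{lemma}\label{Example}
For all $r\ge 2$ and $N\ge1$ there is an $r$-partite hypergraph with $\tau=N+1$ and $\nu_b\le 2bN/r+2b-1$ for every $b$.
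\end{lemma}

\begin{proof}
Let each side be a copy of $\{0,\dots,N\}$, and let $(x_1,\dots,x_r)$ be an edge if $\sum x_i\le N$. Given a set of at most $N$ vertices, the smallest vertices outside it in the $r$ sides form an edge. Since a side is a cover, $\tau=N+1$.

In a $b$-matching with $n$ edges, the values used in any one side add up to at least
\[
\sum_{j=0}^{n-1}\lfloor j/b\rfloor\ge \frac{n(n-2b+1)}{2b}.
\]
The values in all sides together add up to at most $nN$. Hence $r(n-2b+1)\le2bN$.
\end{proof}

Taking $N$ large, we see that the coefficient in Theorem~\ref{AllB} cannot exceed $2b/r$, and that $b_0(r)\ge\lceil r/2\rceil$. It remains to prove Theorem~\ref{AllB} and the upper bound for odd $r$. The first is done in Section~\ref{sec:layers} by a greedy procedure. For the second, Section~\ref{sec:nearly} shows that hypergraphs which nearly attain \eqref{Lovasz} give the procedure a head start, and Section~\ref{sec:odd} turns this into the exact result. We do not settle any open case of Ryser's Conjecture itself.

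\section{Large packings from large cover number}\label{sec:layers}

In this section we prove Theorem~\ref{AllB}. A \emph{multiple} of $\HH$ is a vertex-disjoint union of copies of $\HH$, where the sides may be renumbered in each copy. Passing to a multiple scales $\tau$, $\tau^*$ and $\nu_b$ by the number of copies, so it is enough to prove our inequalities for some multiple. Every quantity below that needs to be an integer is $\tau$ times a rational number not depending on the hypergraph. We may therefore assume that all of them are integers.

We build a multiset $Z$ of edges together with $b$ subsets of each side, called its \emph{layers} and numbered $1,\dots,b$. Layers may overlap. A \emph{step} consists of the following.
\begin{itemize}
\item Declare one layer in each side \emph{active}.
\item Choose an edge disjoint from all the active layers and add it to $Z$.
\item Add each vertex of this edge to the active layer of its side.
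\end{itemize}
A step is possible whenever the active layers have total size less than $\tau$, and it enlarges each active layer by exactly one. Steps preserve the property that the degree of a vertex in $Z$ is at most the number of layers containing it. So if this holds at the start, then $Z$ is always a $b$-matching.

Filling the layers one after another, in all sides at once, gives $b\tau/r$ edges. We do better by activating large layers in some sides and small layers in the others. The schedule for this is described in a slightly more general form than we need at first.

Consider $ds$ sides, arranged in $s\ge2$ groups of $d$. In each of them designate an \emph{old} layer and a \emph{new} layer, and fix a unit $k>0$. We say that the layers are in \emph{state} $(\alpha,\beta)$ if every old layer has size at most $(1+\alpha)k$ and every new layer has size at most $(1-\beta)k$. For $0\le p\le s$ put
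\[
u_p=(s-p,\,p),\qquad \varphi_p(\alpha,\beta)=(s-p)\beta-p\alpha ,
\]
and let $\ell_p$ be the ray spanned by $u_p$. Note that $\varphi_p$ vanishes on $\ell_p$.

A \emph{$p$-round} consists of $s$ steps. In the $t$-th of them, the old layers are active in groups $t+1,\dots,t+p$ (modulo $s$), and the new layers are active in the other groups. Each old layer gains $p$ vertices and each new layer gains $s-p$. The state therefore moves by $(p,\,p-s)/k$, which is perpendicular to $u_p$. Let $P=(\alpha,\beta)$ be the state after the round. At every step of the round, the active layers of these $ds$ sides have total size less than
\begin{equation}\label{Cost}
d\big(p(1+\alpha)+(s-p)(1-\beta)\big)k=d\big(s-\varphi_p(P)\big)k .
\end{equation}

\emph{Stage $p$} starts from a state $(\alpha,\beta)$ on $\ell_{p+1}$. At this state $\varphi_p=\varphi_{p+1}+\alpha+\beta=\alpha+\beta>0$. Every $p$-round lowers $\varphi_p$ by the same amount, and the stage consists of $p$-rounds performed until $\varphi_p=0$. Thus stage $p$ takes the state to its orthogonal projection on $\ell_p$. This multiplies its Euclidean length by $\cos\theta_p$, where $\theta_p$ is the angle between $u_p$ and $u_{p+1}$. Put
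\[
R_s=\prod_{p=0}^{s-1}\cos\theta_p .
\]

A \emph{sweep} from a state $P=(\alpha,\beta)$ on $\ell_q$ consists of the stages $q-1,q-2,\dots,0$. It has the following properties.
\begin{enumerate}
\item[(a)] At every step the active layers of the $ds$ sides have total size less than $dsk$. This follows from \eqref{Cost}, since $\varphi_p\ge0$ throughout stage $p$.
\item[(b)] It ends in a state $(\alpha',0)$ with $R_s|P|\le\alpha'\le|P|$. In particular the new layers end with size at most $k$.
\item[(c)] It has $(\alpha'-\alpha+\beta)k$ steps, since a round has $s$ steps and raises $(\alpha-\beta)k$ by $s$.
\end{enumerate}
The \emph{standard sweep} starts from $(0,1)\in\ell_s$, that is, with old layers of size at most $k$ and empty new layers. It has $(1+R_s)k$ steps.

\begin{lemma}\label{Angles}
For $s\ge2$ we have $\theta_p\le2/s$ for all $p$, and $R_s\ge\frac{s-1}{s+1}$. As $s\to\infty$,
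\[
R_s=1-\frac{2+\pi+o(1)}{4s}.
\]
\end{lemma}

\begin{proof}
The determinant of $u_p$ and $u_{p+1}$ is $s$, so
\[
\tan\theta_p=\frac{s}{(s-p-\frac12)^2+(p+\frac12)^2-\frac12}\le\frac{2s}{s^2-1}=\tan\Big(2\arctan\frac1s\Big).
\]
Hence $\theta_p\le2/s$. The angles add up to $\pi/2$, so $R_s\ge1-\frac12\sum\theta_p^2\ge1-\frac{\pi}{2s}$. This is at least $\frac{s-1}{s+1}$ when $s\ge4$, and direct calculation gives $R_2=1/2$ and $R_3=16/25$.

With $g(x)=x^2+(1-x)^2$, the formula above shows that $\theta_p=(1+o(1))/(s\,g(p/s))$, uniformly in $p$. Therefore
\[
1-R_s=\frac{1+o(1)}2\sum_p\theta_p^2=\frac{1+o(1)}{2s}\int_0^1\frac{dx}{g(x)^2}=\frac{1+o(1)}{2s}\Big(1+\frac\pi2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AllB}]
Take $s=r$, $d=1$ and $k=\tau/r$, and begin with $Z$ and all layers empty. Perform $k$ steps in which layer $1$ is active in every side. Then, for $j=1,\dots,b-1$ in turn, perform a standard sweep with layer $j$ as the old layer and layer $j+1$ as the new one. By (b) each sweep has the required starting state, and by (a) all steps are possible. Thus
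\begin{equation}\label{Sharper}
\nu_b\ge\big(1+(b-1)(1+R_r)\big)\frac\tau r .
\end{equation}
Lemma~\ref{Angles} gives $1+R_r\ge2r/(r+1)$, and the theorem follows.
\end{proof}

Since $R_4=18/25$, inequality \eqref{Sharper} gives $\nu_2\ge17\tau/25$ for $r=4$. So $\tau\le3\cdot\nu_2/2$ holds in that case too.

\section{Nearly extremal hypergraphs for Lov\'asz's bound}\label{sec:nearly}

For odd $r$ and $b=(r+1)/2$, inequality \eqref{Sharper} falls short of $\tau$ by a constant multiple of $\tau/r$. To close the gap we distinguish two cases according to the value of $\tau^*$. If \eqref{Lovasz} holds with room to spare, the randomised rounding of Raghavan and Thompson \cite{RT} is enough.

\begin{lemma}\label{Rounding}
Let $0<\delta\le1$, let $r$ be sufficiently large in terms of $\delta$, and let $b\ge r/2$. Every $r$-partite hypergraph with $\tau^*\ge(2+\delta)\tau/r$ has $\nu_b\ge\tau$.
\end{lemma}

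\begin{proof}
Let $z$ be a fractional matching of size $\tau^*$ and put $\lambda=(1-\delta/4)b$. For each edge $e$ independently, take a Poisson number of copies of $e$ with mean $\lambda z(e)$. Discard every copy having a vertex that lies in at least $b$ other sampled copies. What remains is a $b$-matching.

The sampled degree of a vertex is Poisson with mean at most $\lambda$. By the Chernoff bound it is at least $b$ with probability at most $e^{-\delta^2b/32}$. A Poisson variable $X$ with mean $\mu$ satisfies $\mathbb E[XF(X)]=\mu\,\mathbb E[F(X+1)]$ for bounded $F$. So the expected number of discarded copies of $e$ is at most $\lambda z(e)\,re^{-\delta^2b/32}$. Consequently
\[
\nu_b\ge\lambda\tau^*\big(1-re^{-\delta^2b/32}\big)\ge(1-\delta/4)(1+\delta/2)\big(1-re^{-\delta^2r/64}\big)\tau\ge\tau .\qedhere
\]
\end{proof}

In the remaining case, the weights of an optimal fractional cover must be evenly spread out. The next lemma isolates the consequence that we need. Its hypothesis comes from the threshold covers that Lov\'asz used to prove \eqref{Lovasz}.

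\begin{lemma}\label{Profile}
For every $0<\eta<1$ there are $\delta>0$ and $r_0$ such that the following holds for $r\ge r_0$. Let $f\colon(0,\infty)\to[0,\infty)$ be non-increasing with $\int_0^\infty f\le2+\delta$. Suppose that
\begin{equation}\label{Threshold}
pf(t)+(r-p)f(t')\ge r
\end{equation}
for all $p\in\{0,\dots,r\}$ and $t,t'>0$ with $pt+(r-p)t'\le r$. Then $f(1-\eta)\le1+2\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$ and $r\to\infty$. These functions are monotone and eventually bounded by $3/t$. By Helly's selection theorem, a subsequence converges pointwise to a non-increasing function $F$. We have $F(1-\eta)\ge1+2\eta$, and $\int_0^\infty F\le2$ by Fatou's lemma.

Let $0<t<1<t'$ and put $\lambda=(t'-1)/(t'-t)$, so that $\lambda t+(1-\lambda)t'=1$. Applying \eqref{Threshold} with $p=\lceil\lambda r\rceil$ and taking the limit gives $\lambda F(t)+(1-\lambda)F(t')\ge1$. Equivalently,
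\[
\frac{F(t)-1}{1-t}\ge\frac{1-F(t')}{t'-1}.
\]
Let $\kappa$ be the supremum of the right-hand side over $t'>1$. It is finite by this inequality, and positive because $F(t')\to0$ as $t'\to\infty$. Then $F(t)\ge1+\kappa(1-t)$ for all $t\ne1$, and so
\[
2\ge\int_0^{1+1/\kappa}F(t)\,dt\ge\frac{(1+\kappa)^2}{2\kappa}\ge2 .
\]
Hence $\kappa=1$ and $F(t)=2-t$ almost everywhere on $(0,2)$. By monotonicity this holds everywhere on $(0,2)$. Thus $F(1-\eta)=1+\eta$, a contradiction.
\end{proof}

We now show that such hypergraphs contain almost $2\tau/r$ edges that are almost disjoint. This is twice the size of the matching with which the proof of Theorem~\ref{AllB} began.

\begin{lemma}\label{HeadStart}
For every $0<\gamma<1$ there are $0<\delta\le 1$ and $r_0$ with the following property. If $r\ge r_0$, then every $r$-partite hypergraph with $\tau^*\le(2+\delta)\tau/r$ has a multiple $\HH'$ containing a $2$-matching $Z_0$ such that, with $h=\tau(\HH')/r$,
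\begin{enumerate}
\item[(i)] $(2-\gamma)h\le|Z_0|\le2h$, and
\item[(ii)] each side has at most $\gamma h$ vertices of degree $2$ in $Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\gamma/4$. Choose $\delta\le\eta^2$ and $r_0$ as in Lemma~\ref{Profile}, with $r_0$ so large that $1-R_r\le\eta^2$ for $r\ge r_0$.

Pass to a multiple in which the $r$ cyclic shifts of the sides occur equally often. For this hypergraph write $h=\tau/r$. Use the same optimal fractional cover in every copy, and multiply it by $r$. This gives vertex weights $y$ for which every edge has weight at least $r$. All sides carry the same multiset of weights, and each has total weight $\tau^*\le(2+\delta)h$.

Let $f(t)h$ be the number of vertices of weight at least $t$ in one side. Then $\int_0^\infty f\le2+\delta$. Suppose that $pt+(r-p)t'\le r$. Take the vertices of weight at least $t$ in $p$ sides, and those of weight at least $t'$ in the other sides. An edge missing all of them would have weight less than $r$. So they form a cover, which proves \eqref{Threshold}. In particular $f(1)\ge1$, and Lemma~\ref{Profile} gives $f(1-\eta)\le1+2\eta$.

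Let $W_i$ consist of $h$ heaviest vertices of $V_i$. All of them have weight at least $1$, and at most $2\eta h$ vertices of $V_i\setminus W_i$ have weight at least $1-\eta$. Starting with $Z=\emptyset$, perform one standard sweep with $s=r$, $d=1$ and $k=h$, in which the old layer of $V_i$ is initially $W_i$. This produces a $2$-matching $Z$ of size $(1+R_r)h$, so $Z$ satisfies (i).

Let $B_i$ be the set of vertices added to the old layer of $V_i$, and let $T_i$ be the final new layer. Then $B_i\cap W_i=\emptyset$ and $|T_i|=h$. The vertices of degree $2$ in $V_i$ are those of $B_i\cap T_i$, so there are at most $d_i=|T_i\setminus W_i|$ of them.

Adding up the weights of the edges of $Z$, we obtain
\[
\sum_i\big(y(B_i)+y(T_i)\big)\ge r(1+R_r)h .
\]
Since $y(B_i)\le(2+\delta)h-y(W_i)$, it follows that
\[
\sum_i\big(y(W_i)-y(T_i)\big)\le(\delta+1-R_r)rh\le2\eta^2rh .
\]
Now pair the $d_i$ vertices of $W_i\setminus T_i$ with those of $T_i\setminus W_i$. In each pair the first vertex is at least as heavy as the second. In all but at most $2\eta h$ pairs it is heavier by at least $\eta$. Hence $y(W_i)-y(T_i)\ge\eta(d_i-2\eta h)$, and so $\sum_id_i\le4\eta rh=\gamma rh$.

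Finally, take $r$ disjoint copies of the hypergraph together with $Z$, one for each cyclic shift of the sides. This multiplies $h$ by $r$ and leaves at most $\sum_id_i$ vertices of degree $2$ in each side. The union of the copies of $Z$ is the required $Z_0$.
\end{proof}

\section{Odd uniformities}\label{sec:odd}

We can now finish the proof of Theorem~\ref{Main}. There are two changes to the argument of Section~\ref{sec:layers}. We start from the $2$-matching of Lemma~\ref{HeadStart}. We also exclude one side from the sweeps, and fit its layers into the room left by the term $\varphi_p$ in \eqref{Cost}.

\begin{proof}[Proof of Theorem~\ref{Main}]
Put $\gamma=1/1000$ and take $\delta$ from Lemma~\ref{HeadStart}. Let $r=2s+1$ be large and let $b=s+1$. We have to show that every $r$-partite hypergraph has $\nu_b\ge\tau$. By Lemma~\ref{Rounding} we may assume that $\tau^*\le(2+\delta)\tau/r$. After passing to a multiple, we have a $2$-matching $Z_0$ as in Lemma~\ref{HeadStart}, with $h=\tau/r$. Properties (i) and (ii) are preserved by taking further copies, so our integrality convention remains available.

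Call $V_r$ the \emph{special} side. Divide the other $2s$ sides, called \emph{ordinary}, into $s$ groups of $d=2$. Define the unit $k$ by
\[
2sk=\tau-\frac h{10},\qquad\text{that is,}\qquad k=\Big(1+\frac9{20s}\Big)h .
\]
Begin with $Z=Z_0$. In every side, let layer $1$ consist of the vertices of positive degree and layer $2$ of the vertices of degree $2$. All other layers are empty.

Let $q=\lfloor(1-\gamma)s/2\rfloor$ and $\beta_0=q/(s-q)$. Then $(1,\beta_0)\in\ell_q$, and $1-3\gamma\le\beta_0\le1-\gamma$ because $s$ is large. Layer $1$ has size at most $2h\le2k$, and layer $2$ has size at most $\gamma h\le(1-\beta_0)k$. So these layers, taken as old and new, are in state $(1,\beta_0)$. On the ordinary sides we schedule a sweep from this state. We follow it by standard sweeps with old layer $j$ and new layer $j+1$, for $j=2,\dots,s$.

\begin{claim}\label{Special}
Active layers of the special side can be chosen so that all steps of these $s$ sweeps are possible.
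\end{claim}

\begin{proof}
Every stage starts from a state $(\alpha,\beta)$ with non-negative coordinates and length between $R_s$ and $\sqrt2$. This has two consequences. First, stage $p$ starts with $\varphi_p=\alpha+\beta\ge R_s$. Second, by Lemma~\ref{Angles} the stage moves the state a distance of at most $2\sqrt2/s$. Its number of steps is $k$ times the increase in $\alpha-\beta$, which is at most $4k/s\le0.01h$.

Divide each stage into $50$ consecutive parts with equally many rounds. Give the steps in these parts the \emph{classes} $49,48,\dots,0$, in this order. Since $\varphi_p$ decreases linearly to zero, it is at least $cR_s/50$ after any round of class $c$. By \eqref{Cost}, at a step of class $c$ the active ordinary layers have total size less than
\[
2sk-\frac{2kcR_s}{50}\le\tau-(0.1+0.04\,cR_s)h .
\]
The step is therefore possible provided that the active special layer has size at most
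\begin{equation}\label{Room}
(0.1+0.04\,cR_s)h .
\end{equation}

Group consecutive stages into \emph{epochs}, numbered $1,\dots,E$, so that each epoch has at most $2.05h$ steps and each except the last has at least $2.04h$. This is possible because a stage has at most $0.01h$ steps. By (b) and (c) each sweep has at most $2k$ steps, so there are at most $2sk<rh$ steps in all. Hence $E\le r/2.04+1$.

At a step of class $c$ in epoch $e$, we activate layer number $e-c+51$ of the special side. This number lies between $3$ and $E+51$, and $E+51\le b$ for large $r$. So the layer exists and was initially empty.

Up to this step, the layer has been active only for pairs $(e',c')$ of an epoch and a class with $e'-c'=e-c$ and $e'\le e$. Such pairs have $0\le c'\le c$, so there are at most $c+1$ of them. Each accounts for at most $2.05h/50=0.041h$ steps. Thus the layer has size at most $0.041(c+1)h$. For large $s$ we have $R_s\ge0.999$, and then
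\[
0.041(c+1)-0.04\,cR_s\le0.041+49\cdot0.00104<0.1 .
\]
So the size of the layer is within \eqref{Room}.
\end{proof}

By Claim~\ref{Special} the sweeps can be carried out, and the resulting $Z$ is a $b$-matching. We count its edges, with $o(1)$ referring to $s\to\infty$.

The multiset $Z_0$ contributes at least $(2-\gamma)h$. By (b) and (c), the first sweep contributes at least
\[
\Big(R_s\sqrt{1+\beta_0^2}-1+\beta_0\Big)k\ge\big(\sqrt2-6\gamma-o(1)\big)h .
\]
By Lemma~\ref{Angles}, the standard sweeps contribute
\begin{align*}
(s-1)(1+R_s)k&=(s-1)\Big(2-\frac{2+\pi+o(1)}{4s}\Big)\Big(1+\frac9{20s}\Big)h\\
&=\Big(2s-2-\frac{2+\pi}4+\frac9{10}+o(1)\Big)h .
\end{align*}
Adding these and using $r=2s+1$, we get
\[
\frac{|Z|}h\ge r+\Big(\sqrt2-\frac{2+\pi}4-\frac1{10}\Big)-7\gamma-o(1).
\]
The bracket exceeds $0.028$, while $7\gamma=0.007$. Hence $|Z|\ge rh=\tau$ for large $r$.
\end{proof}

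\section{Concluding remarks}

\paragraph{1. Matroids.}
Aharoni and Berger \cite{AB} studied covering and matching with the sides replaced by matroids. Given $r$ matroids on a common ground set, let $\tau$ be the minimum of $\sum_i\operatorname{rank}_i(F_i)$ over all sets $F_1,\dots,F_r$ covering the ground set. Let $\nu_b$ be the largest size of a multiset that can be split, in each of the matroids, into $b$ independent sets.

Theorem~\ref{AllB} holds in this setting with the same proof. Multiples become direct sums and layers become independent sets. If the active layers have total size less than $\tau$, then some element lies outside all their spans, and it can be added to each of them.

\paragraph{2. Even uniformities.}
For even $r$, Theorem~\ref{Main} leaves the two possibilities $r/2$ and $r/2+1$. Since $\nu_{r/2}\le\frac r2\tau^*$, the smaller value would imply \eqref{Lovasz} itself, so a proof could afford no loss in rounding. The theorems of K\H{o}nig and Aharoni give a positive answer to the following problem for $r=2,3$, and Theorem~\ref{Main} gives one for large odd $r$.

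\begin{problem}
Is $b_0(r)=\lceil r/2\rceil$ for every $r\ge2$?
\end{problem}

\paragraph{3. Half-integral matchings.}
By Theorem~\ref{AllB} and Lemma~\ref{Example}, the best constant $c_r$ in the inequality $\tau\le c_r\cdot\nu_2/2$ satisfies $r/2\le c_r\le2(r+1)/3$. We know no example improving the lower bound.

\begin{problem}
Is $c_r=(1/2+o(1))r$?
\end{problem}

\paragraph{4. Ryser's Conjecture in small uniformities.}
Our arguments need a second layer, and they say nothing new about $\nu_1$. In particular they leave open whether $\tau\le3\nu$ for $4$-partite hypergraphs. They do restrict the possible counterexamples: by \eqref{Sharper}, a $4$-partite hypergraph with $\tau>3\nu$ must have $\nu_2>\frac{51}{25}\nu$. For large $r$, every counterexample has $\nu_2\ge(3-O(1/r))\nu$.

\end{document}
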